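\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title{Capacity of Clustered Distributed Storage\\ with Arbitrary Numbers of Helper Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a clustered distributed storage system, a failed node is rebuilt from $d_I$ helpers in its own cluster, each sending $\beta_I$ symbols, and $d_c$ helpers in other clusters, each sending $\beta_c$ symbols. Sohn, Choi, Yoon and Moon found the functional-repair capacity when every surviving node helps and $\beta_I\ge\beta_c$, and they left general $(d_I,d_c)$ open. This paper determines the capacity of their model for all parameter values. For $\beta_I\ge\beta_c$, the capacity is the smallest of $n$ explicit sums, where $n$ is the number of nodes, and the same formula holds for clusters of unequal size. For $\beta_I\le\beta_c$, it is the smallest member of a second explicit family. In contrast to the case in which all nodes help, no single order of failures need be the worst for every node size, and the previously known worst order can overestimate the capacity by an unbounded factor. The capacity is attained by linear codes over a field whose size does not depend on the number of repairs. The feasible storage and bandwidth values are described by explicit linear inequalities.
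\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{} distributed storage system (DSS) keeps an encoded file on $n$ nodes, so that any $k$ of them recover the file and a failed node can be replaced with data from the others. Dimakis \emph{et al.} \cite{dimakis} determined the largest file that such a system can hold when all nodes and links are alike. In a data center the links are not alike: nodes are grouped into racks, and traffic between racks is much more expensive than traffic within a rack.

Sohn, Choi, Yoon and Moon \cite{sohn} modeled this by dividing the nodes into $L$ clusters of size $n_I=n/L$. A newcomer downloads $\beta_I$ symbols from each of $d_I$ nodes in its cluster and $\beta_c$ symbols from each of $d_c$ nodes elsewhere. Their main theorem gives the capacity under the conditions
\begin{equation}\label{eq:old}
d_I=n_I-1,\qquad d_c=n-n_I,\qquad \beta_I\ge\beta_c,\qquad k>n_I .
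\end{equation}
A repair must then wait for all $n-1$ surviving nodes. For this reason, \cite[Sec.~V-C]{sohn} asks for the capacity with general $d_I$ and $d_c$.

Under \eqref{eq:old}, the worst failures exhaust as few clusters as possible, because each further failure in a cluster makes one more large repair message redundant. If $d_I<n_I-1$, this effect stops after $d_I$ failures in the cluster. From then on, concentrating the failures only leaves more cross-cluster messages useful. The two effects compete, and their balance depends on the node size $\alpha$.

\subsection{Main Contributions}

This paper answers the question of \cite{sohn} and removes all four conditions in \eqref{eq:old}.

\subsubsection{Explicit Expression for Capacity}
Theorem~\ref{thm:main} treats $\beta_I\ge\beta_c$. For every $k$, $d_I$ and $d_c$, it shows that one of $n$ explicit failure orders is the worst. The clusters may have different sizes. Theorem~\ref{thm:reverse} treats $\beta_I\le\beta_c$. For clusters of equal size, the two theorems cover every parameter value. Theorem~\ref{thm:sizes} gives a single-sum formula for clusters of arbitrary sizes when each newcomer uses its whole cluster.

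The proofs write the value of a cut as a sum of one-variable functions, one for each column of the array of nodes. A single-crossing property of row-by-row selections then improves all columns at once.

\subsubsection{Achievability and Feasible Resources}
The capacity is operational. The upper bound holds for nonlinear codes, and linear codes over one fixed field attain it for an unlimited number of repairs (Proposition~\ref{prop:op}). The formulas also yield the set of feasible $(\alpha,\beta_I,\beta_c)$ for each choice of $(d_I,d_c)$.

\subsection{Related Works}

The closest work is \cite{sohn}, from which we take the model and the notions of horizontal selection and vertical ordering. For general $(d_I,d_c)$, the proof of \cite[Prop.~1]{sohn} writes the capacity as a minimum over all selections and orderings of $k$ nodes, but does not evaluate this minimum. Wang, Wang and Luo \cite{wwl} showed that the worst order of \cite{sohn} remains the worst when $k-n_I+1\le d_c\le n-n_I$, still with $d_I=n_I-1$ and $\beta_I\ge\beta_c$. The model was extended by one node lying outside all clusters in \cite{wwl,wwls}, and by several such separate nodes in \cite{wls}. The results below allow $d_I<n_I-1$, where the order used in \cite{sohn,wwl} is in general no longer the worst.

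Prakash, Abdrashitov and M\'edard \cite{prakash} allow any number of local helpers in a different model. There, each remote cluster combines its data before sending it, and the file is read from whole clusters. Exact-repair codes at extreme points of the tradeoff of \cite{sohn} are constructed in \cite{scm}.

For the system without clusters, Wu \cite{wu} showed that a fixed field suffices for unlimited repairs, by maintaining a finite list of rank conditions; see \cite{gaoshum} for a recent access-optimal construction. Our proof of Proposition~\ref{prop:op} follows Wu's idea with a different list of conditions.

\subsection{Organization}

Section~\ref{sec:background} gives background and notation. Section~\ref{sec:capacity} states the capacity theorems, and Section~\ref{sec:feasible} describes the feasible resources. Section~\ref{sec:further} discusses what remains open, and Section~\ref{sec:conclusion} concludes. The proofs are in the appendices.

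\section{Background}\label{sec:background}

\subsection{Distributed Storage System}

A file of $\M$ independent uniform symbols is stored on $n$ nodes, each holding $\alpha$ symbols. A repair request names one failed node and a permitted set of helpers. Each helper sends a function of its content, and the newcomer stores a function of the messages it receives. The new content may differ from the lost content; this is \emph{functional repair}. All maps may depend on the past requests.

The file is \emph{stored reliably} if any $k$ nodes determine it after every finite sequence of requests. The \emph{capacity} $\C$ is the largest $\M$ that can be stored reliably over some alphabet. Equivalently, by Proposition~\ref{prop:op} below, it is the smallest min-cut among all information flow graphs, which is the definition used in \cite{dimakis,sohn}.

\subsection{Notation}\label{sec:notation}

Write $[m]=\{1,\dots,m\}$ and $u^+=\max\{u,0\}$. The cluster sizes are $n_1\ge\dots\ge n_L\ge1$, and $N=n_1$. When they are equal, their common value is $n_I$. Cluster $l$ is drawn as row $l$ of an array, in columns $0,\dots,n_l-1$. \emph{Column order} lists a set of nodes by increasing column, with ties broken by row.

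A \emph{shape} is an integer vector $\bm\mu=(\mu_1,\dots,\mu_L)$ with $0\le\mu_l\le n_l$. It stands for the set formed by the first $\mu_l$ nodes of each row $l$. Its size is $|\bm\mu|=\sum_l\mu_l$, and its column $j$ has height $\mu'_j=|\{l:\mu_l>j\}|$. For $0\le j\le N$, let
\[
\Phi_{\bm\mu}(j)=\sum_l\min\{\mu_l,j\},\qquad
E_{\bm\mu}(j)=\sum_l(\mu_l-j)^+=|\bm\mu|-\Phi_{\bm\mu}(j).
\]
These count the nodes of $\bm\mu$ in columns less than $j$ and in columns at least $j$.

For $0\le x\le n$, the \emph{horizontal shape} $\bm h^x$ consists of the first $x$ nodes when the array is read row by row. We abbreviate $\Phi_{\bm h^x}$ and $E_{\bm h^x}$ to $\Phi_x$ and $E_x$. For equal cluster sizes,
\[
\Phi_x(j)=\lfloor x/n_I\rfloor\, j+\min\{j,\ x\bmod n_I\}.
\]
When $x$ increases by one, each of $\Phi_x(j)$ and $E_x(j)$ increases by $0$ or $1$. We call this the \emph{unit-step property}.

\section{Capacity of Clustered DSS}\label{sec:capacity}

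\subsection{Clustered Distributed Storage System}

A permitted helper set consists of any $d_I$ other nodes in the cluster of the failed node and any $d_c$ nodes outside that cluster. Helpers of the first kind send $\beta_I$ symbols, and those of the second kind send $\beta_c$ symbols. Put $d=d_I+d_c$ and $\gamma=d_I\beta_I+d_c\beta_c$.

A \emph{failure order} is a sequence $\bm v=(v_1,\dots,v_m)$ of distinct nodes. Let $e_i$ be the number of nodes among $v_1,\dots,v_{i-1}$ in the cluster of $v_i$. Define
\begin{equation}\label{eq:omega}
\omega(i,j)=(d_I-j)^+\beta_I+(d_c+j+1-i)^+\beta_c .
\end{equation}
The \emph{weight} of $v_i$ is $\omega_i=\omega(i,e_i)$. It is the least amount of data that $v_i$ must receive from helpers other than its predecessors. The \emph{value} of $\bm v$ is $\val(\bm v)=\sum_{i=1}^m\min\{\alpha,\omega_i\}$.

\begin{prop}\label{prop:op}
Let $\alpha,\beta_I,\beta_c$ be nonnegative integers. Then
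\begin{equation}\label{eq:min}
\C=\min\{\val(\bm v):\ \bm v\text{ is a failure order of length }k\},
\end{equation}
and a linear code attains $\C$ over every field $\mathbb F_q$ with $q>2^n\C$. This remains true if $d_I$ and $d_c$ depend on the cluster of the failed node.
\end{prop}

The proof is in Appendix~\ref{app:prop}. As usual, we use \eqref{eq:min} to extend $\C$ to nonnegative real $\alpha,\beta_I,\beta_c$. The main task is to evaluate this minimum, which ranges over exponentially many orders.

\subsection{Assumptions for the System}

Except in Section~\ref{sec:sizes}, the helper numbers are the same for all clusters. We assume only that the required nodes exist:
\[
1\le k\le n,\qquad 0\le d_I\le n_L-1,\qquad 0\le d_c\le n-n_1 .
\]
In particular, $k$ may exceed $d$.

\subsection{The Explicit Solution for Capacity}

A \emph{profile} is a nondecreasing integer vector $P=(P_0,\dots,P_N)$ with $0\le P_0\le k\le P_N$. Define
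\begin{equation}\label{eq:V}
\V(P)=P_0\,\alpha+\sum_{j=0}^{N-1}\ \sum_{i=P_j+1}^{\min\{P_{j+1},k\}}\min\{\alpha,\omega(i,j)\}.
\end{equation}
Here the first $P_0$ failures are charged $\alpha$ each, and failures $P_j+1,\dots,P_{j+1}$ occur in column $j$.

\begin{theorem}\label{thm:main}
Let $\beta_I\ge\beta_c$. For arbitrary cluster sizes and all $k,d_I,d_c,\alpha$,
\begin{equation}\label{eq:main}
\C=\min_{x\in[n]}\V(P^x),\qquad\text{where}\qquad
P^x_j=\begin{cases}\Phi_n(j)+E_x(j),&x<k,\\[2pt] \Phi_x(j),&x\ge k.\end{cases}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:main}. The order behind $P^x$ is easy to describe. Fail the nodes of $\bm h^x$ in column order, then fail the remaining nodes in column order, and stop after $k$ failures. The choice $x=k$ is the worst order found in \cite{sohn}.

The opposite ordering of the bandwidths requires a different family.

\begin{theorem}\label{thm:reverse}
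Let $\beta_I\le\beta_c$.
\begin{enumerate}
\item[(a)] If $k\le d_c+n_L$, then for arbitrary cluster sizes
\[
\C=\min_{0\le z\le\min\{k,d_c\}}\V(Q^z),\qquad
Q^z_j=\min\{\Phi_n(j)+E_z(j),\ d_c+\min\{j,n_L\}\}.
\]
\item[(b)] If all clusters have size $n_I$ and $k'=k-n_I>d_c$, then
\[
\C=\min_{\substack{0\le z\le d_c\\ z\le x\le y\le k'}}\V(Q^{z,x,y}),\qquad
Q^{z,x,y}_j=j+\min\{(L-1)j,\ k'-E_y(j)\}+(z-\Phi_x(j))^+ .
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:reverse}. Part (a) includes every system with $k\le d+1$. For equal cluster sizes, parts (a) and (b) together include every $k$.

\subsection{Relationship between $\C$ and the Failure Order}

Take $L=3$, $n_I=4$, $k=7$, $d_I=1$, $d_c=8$, $\beta_I=5$ and $\beta_c=1$. Table~\ref{tab:example} lists three of the twelve candidates in \eqref{eq:main}. Each of the other nine is, term by term, at least as large as one of these. The minimizer changes twice as $\alpha$ grows, so both branches of \eqref{eq:main} are needed.

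\begin{table}[h]
\centering
\caption{Three candidates in Theorem~\ref{thm:main}. A star marks a failure that is charged $\alpha$.}
\label{tab:example}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$x$ & $P^x$ & weights & $\V$ at $\alpha=5$ & $\V$ at $\alpha=8$ & $\V$ at $\alpha=13$\\
\hline
$3$ & $(3,5,7,9,12)$ & $*,*,*,10,9,4,3$ & $\mathbf{32}$ & $47$ & $65$\\
$10$ & $(0,3,6,8,10)$ & $13,12,11,6,5,4,4$ & $33$ & $\mathbf{43}$ & $55$\\
$7$ & $(0,2,4,6,7)$ & $13,12,7,6,6,5,5$ & $35$ & $45$ & $\mathbf{54}$\\
\hline
\end{tabular}
\end{table}

In this example no failure order, inside or outside our family, is the worst for all $\alpha$. At $\alpha=13$, the value of an order depends only on how many nodes it takes from each cluster. The distributions $(4,3,0)$, $(3,2,2)$, $(3,3,1)$ and $(4,2,1)$ give $54$, $55$, $56$ and $57$. An order with distribution $(4,3,0)$ has $e_7\ge2$, so all its weights are at least $4$. Its value at $\alpha=4$ is therefore $28$, whereas $\V(P^3)=27$.

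The order of \cite{sohn} can also be far from the worst. Take $L=2$, $n_I\ge3$, $k=n_I+1$, $d_I=1$, $d_c=2$, $\beta_I=\beta_c=1$ and $\alpha=3$. The profile $P^k$ has weights $3,2,1,1,\dots,1$, so $\V(P^k)=n_I+4$. The profile $P^n$ has weights $3,2,1,0,\dots,0$. Since $\omega_i\ge4-i$ in every order, $\C=6$. The ratio $\V(P^k)/\C$ is thus unbounded.

\subsection{Repair with All Intra-cluster Nodes}\label{sec:sizes}

For unequal cluster sizes there is a second natural repair rule: a newcomer uses its whole cluster and completes its helper set from outside. In this case one order is the worst for all $\alpha$.

\begin{theorem}\label{thm:sizes}
Let $\beta_I\ge\beta_c$ and $n_1-1\le d\le n-1$. Suppose that a node of cluster $l$ is repaired by the other $n_l-1$ nodes of that cluster and any $d-n_l+1$ outside nodes. Let $r_1\ge\dots\ge r_k$ be the columns of the $k$ nodes not in $\bm h^{n-k}$. Then
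\begin{equation}\label{eq:sizes}
\C=\sum_{i=1}^k\min\{\alpha,\ r_i\beta_I+(d+1-i-r_i)^+\beta_c\}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:sizes}. For equal cluster sizes, the right side of \eqref{eq:sizes} is $\V(P^k)$. This gives \cite[Thm.~1]{sohn} when $d=n-1$, and the result of \cite{wwl} for clusters alone when $d\ge k$. The separate nodes of \cite{wwls} are the clusters of size one.

\section{Discussion on Feasible $(\alpha,\beta_I,\beta_c)$}\label{sec:feasible}

\subsection{Set of Feasible Points}

For a profile $P$ and $P_0<i\le k$, let $j_i(P)$ be the unique $j$ with $P_j<i\le P_{j+1}$. For $P_0\le t\le k$, put
\[
A_t(P)=\sum_{i=t+1}^k(d_I-j_i(P))^+,\qquad
B_t(P)=\sum_{i=t+1}^k(d_c+j_i(P)+1-i)^+ .
\]
These integers do not depend on $\alpha$, $\beta_I$ or $\beta_c$.

\begin{corollary}\label{cor:region}
Suppose that Theorem~\ref{thm:main} or~\ref{thm:reverse} applies, and let $\mathcal P$ be its list of profiles. Then $\C\ge\M$ if and only if
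\begin{equation}\label{eq:region}
t\alpha+A_t(P)\beta_I+B_t(P)\beta_c\ge\M\qquad\text{for all }P\in\mathcal P\text{ and }P_0\le t\le k .
\end{equation}
If $\alpha\ge\gamma$, only the inequalities with $t=0$ are needed.
\end{corollary}

Hence, whenever the inequalities with $t=0$ hold, the least node size for a file of size $\M$ is
\[
\alpha^*=\max_{P\in\mathcal P}\ \max_{\max\{1,P_0\}\le t\le k}\frac{\M-A_t(P)\beta_I-B_t(P)\beta_c}{t}.
\]
Comparing these curves for different $(d_I,d_c)$ gives the exact cost of waiting for fewer helpers.

\subsection{Minimum-Storage Point}

The smallest conceivable node size is $\alpha=\M/k$. The condition for reaching it follows directly from \eqref{eq:min}.

\begin{corollary}\label{cor:msr}
List $d_I$ copies of $\beta_I$ and $d_c$ copies of $\beta_c$, and let $\sigma$ be the sum of the $(d-k+1)^+$ smallest entries. Then $\C=k\alpha$ if and only if $\alpha\le\sigma$.
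\end{corollary}

For $\beta_I\ge\beta_c$ and $d_I<k\le d$, the condition reads $\alpha\le(d-k+1)\beta_c$. Under the convention $\beta_I\le\alpha$ of \cite{sohn}, their threshold $\beta_c/\beta_I\ge1/(n-k)$ therefore becomes $\beta_c/\beta_I\ge1/(d-k+1)$. Both corollaries are proved in Appendix~\ref{app:cor}.

\section{Further Comments \& Future Works}\label{sec:further}

\subsection{Unequal Clusters with $\beta_I<\beta_c$}

Theorems~\ref{thm:main} and~\ref{thm:reverse} leave out one case, which lies outside the model of \cite{sohn}: unequal cluster sizes with $\beta_I<\beta_c$ and $k>d_c+n_L$. We do not give an explicit family for it, but the capacity can be computed in polynomial time. By Lemmas~\ref{lem:tight} and~\ref{lem:columns} in Appendix~\ref{app:main}, for each $t$ it suffices to minimize $\sum_jw_j(t+\Phi_{\bm s}(j)-\Phi_{\bm a}(j))$ over shapes $\bm a\le\bm s$ of sizes $t$ and $k$. Choose the column heights from left to right, with state $(j,a'_j,s'_j,\Phi_{\bm a}(j+1),\Phi_{\bm s}(j+1))$. This is a shortest-path problem on an acyclic graph with $O(NL^2k^2)$ vertices.

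\subsection{Other Repair Models}

Our results concern functional repair with every permitted helper set. They are upper bounds for exact repair, whose capacity we do not determine. Letting the system choose its own helpers can increase the capacity even without clusters \cite{ahmad}, and that variant is not treated here. It would also be useful to reduce the field size in Proposition~\ref{prop:op}.

\section{Conclusion}\label{sec:conclusion}

The functional-repair capacity of the clustered model of \cite{sohn} has been determined for all helper numbers, all bandwidths and all $k$. When intra-cluster links carry at least as much as cross-cluster links, the worst failure order belongs to a list of $n$ orders, even for clusters of unequal size. A second explicit list covers the opposite case. Linear codes over a fixed field attain the capacity.

\appendices
\numberwithin{equation}{section}

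\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Parts I and II-1 and Lemma~\ref{lem:cross} hold for all $\beta_I,\beta_c\ge0$ and are used again later.

\medskip
\noindent\textit{Part I. Upper bounds on $\C$.}

A \emph{nested pair} consists of shapes $\bm a\le\bm s$ (coordinatewise) with $|\bm a|\le k\le|\bm s|$. Its profile is
\begin{equation}\label{eq:profile}
P_j=\Phi_{\bm s}(j)+E_{\bm a}(j).
\end{equation}
Thus $P_0=|\bm a|$, $P_N=|\bm s|$ and $P_{j+1}-P_j=s'_j-a'_j$. Call such a profile \emph{admissible}. For $P_0\le t\le k$, define
\[
J_t(P)=t\alpha+\sum_{i=t+1}^k\omega(i,j_i(P)).
\]
Fail the nodes of $\bm a$, then those of $\bm s\setminus\bm a$ in column order, and keep the first $k$ failures. For $i>P_0$, the $i$th node lies in column $j_i(P)$, and exactly $j_i(P)$ nodes of its row precede it. By \eqref{eq:min}, every admissible $P$ therefore satisfies
\begin{equation}\label{eq:upper}
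\C\le\V(P)\le J_t(P)\qquad(P_0\le t\le k).
\end{equation}
The profile $P^x$ is admissible. It comes from $(\bm h^x,\bm h^n)$ if $x<k$, and from $(\bm 0,\bm h^x)$ if $x\ge k$.

\medskip
\noindent\textit{Part II-1. Reduction to one comparison per column.}

We use a standard rearrangement fact. \emph{If $\phi$ is convex, then sorting a sequence $(u_i)$ into nondecreasing order does not increase $\sum_i\phi(u_i-i)$.} Indeed, suppose $i<i'$ and $u_i>u_{i'}$. The numbers $u_{i'}-i$ and $u_i-i'$ lie between $u_{i'}-i'$ and $u_i-i$, and the two pairs have the same sum. So swapping $u_i$ and $u_{i'}$ does not increase the total.

Call a nested pair with profile $T$ \emph{tight} if $|\bm s|=k$ and $J_t(T)=\C$, where $t=|\bm a|$.

\begin{lemma}\label{lem:tight}
A tight pair exists. If $\alpha\ge\gamma$, there is one with $t=0$.
\end{lemma}

\begin{proof}
Take an order attaining \eqref{eq:min}, and let $t$ be the number of its nodes with weight greater than $\alpha$. Then $t=0$ if $\alpha\ge\gamma$. Move these $t$ nodes to the front, keeping the relative order of the others. Each other node keeps all its predecessors, so its weight does not increase. The new order satisfies
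\begin{equation}\label{eq:front}
\C\ge t\alpha+\sum_{i=t+1}^k\omega_i .
\end{equation}
Let $a_l$ and $s_l$ count the nodes of cluster $l$ among the first $t$ and the first $k$ terms, and let $T$ be the profile of $(\bm a,\bm s)$. Cluster $l$ contributes the values $a_l,\dots,s_l-1$ to $(e_i)_{i>t}$. Hence the nondecreasing rearrangement of $(e_i)_{i>t}$ is $(j_i(T))_{i>t}$.

Sorting leaves $\sum_{i>t}(d_I-e_i)^+$ unchanged. By the rearrangement fact, it does not increase $\sum_{i>t}(d_c+1+e_i-i)^+$. Thus $\C\ge J_t(T)$, and \eqref{eq:upper} gives equality.
\end{proof}

For fixed $t$, for $1\le j<N$ and for every integer $p$, define
\[
w_j(p)=\sum_{i=\max\{t,p\}+1}^{k}\bigl(\beta_c\mathbf 1_{i\le d_c+j}-\beta_I\mathbf 1_{j\le d_I}\bigr),
\]
where an empty sum is zero.

\begin{lemma}\label{lem:columns}
Every profile $P$ with $P_0\le t$ satisfies
\begin{equation}\label{eq:columns}
J_t(P)=t\alpha+\sum_{i=t+1}^k\omega(i,0)+\sum_{j=1}^{N-1}w_j(P_j).
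\end{equation}
The function $w_j$ is constant for $p\ge k$, and it has the following properties.
\begin{enumerate}
\item[(a)] If $\beta_I\ge\beta_c$, then $w_j$ is nondecreasing when $j\le d_I$ and nonincreasing when $j>d_I$.
\item[(b)] If $\beta_I\le\beta_c$, then $w_j$ is nonincreasing on $p\le d_c+j$ and nondecreasing on $p\ge d_c+j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:omega}, $\omega(i,j)-\omega(i,j-1)=\beta_c\mathbf 1_{i\le d_c+j}-\beta_I\mathbf 1_{j\le d_I}$. Also, $j_i(P)\ge j$ if and only if $i>P_j$. Telescoping $\omega(i,j_i(P))$ and exchanging the sums gives \eqref{eq:columns}. Finally,
\[
w_j(p+1)-w_j(p)=\beta_I\mathbf 1_{j\le d_I}-\beta_c\mathbf 1_{p<d_c+j}
\]
for $t\le p<k$, and this difference is zero for all other $p$. Both (a) and (b) follow.
\end{proof}

Let $T$ be the profile of a tight pair and $t=T_0$. By \eqref{eq:upper} and \eqref{eq:columns}, every admissible $P$ obeys the comparison rule
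\begin{equation}\label{eq:compare}
P_0\le t\ \text{ and }\ w_j(P_j)\le w_j(T_j)\ \ (1\le j<N)
\quad\Longrightarrow\quad \V(P)=J_t(P)=\C .
\end{equation}

\medskip
\noindent\textit{Part II-2. Comparison with horizontal shapes.}

\begin{lemma}\label{lem:cross}
Let $\bm\mu$ be a shape, $\bm h=\bm h^x$ and $0\le j<N$.
\begin{enumerate}
\item[(a)] If $\Phi_x(j)>\Phi_{\bm\mu}(j)$, then $h'_j\ge\mu'_j$, and hence $\Phi_x(j+1)>\Phi_{\bm\mu}(j+1)$.
\item[(b)] If $E_x(j+1)<E_{\bm\mu}(j+1)$, then $h'_j\le\mu'_j$, and hence $E_x(j)<E_{\bm\mu}(j)$.
\item[(c)] If $|\bm\mu|=x$, then $\Phi_x\le\Phi_{\bm\mu}$ and $E_x\ge E_{\bm\mu}$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Sorting $\bm\mu$ into nonincreasing order preserves its column heights and the bounds $\mu_l\le n_l$. So assume it is sorted, and put $m=\mu'_j$.

(a) Suppose $h'_j<m$. Then $h_m\le j<\mu_m\le n_m$, so row $m$ of $\bm h$ is not full and all later rows are empty. This gives $\Phi_x(j)\le mj\le\Phi_{\bm\mu}(j)$, a contradiction.

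(b) Suppose $h'_j>m$. Then row $m+1$ of $\bm h$ is nonempty, so its first $m$ rows are full. Since $\mu_l\le j$ for $l>m$, we get $E_{\bm\mu}(j+1)\le\sum_{l\le m}(n_l-j-1)^+\le E_x(j+1)$, a contradiction.

(c) By (a), a strict inequality $\Phi_x(j)>\Phi_{\bm\mu}(j)$ would persist up to $j=N$, where both sides equal $x$.
\end{proof}

Now let $\beta_I\ge\beta_c$, and let $(\bm a,\bm s)$ be tight, with profile $T$ and $t=|\bm a|$. If $t=k$, then $\C=k\alpha$, and \eqref{eq:upper} shows that every $P^x$ attains it. Assume $t<k$, and put $\theta=d_I<N$. By Lemma~\ref{lem:columns}(a) and \eqref{eq:compare}, it suffices to find $x\in[n]$ with
\begin{equation}\label{eq:goal}
P^x_j\le T_j\quad(0\le j\le\theta),\qquad P^x_j\ge T_j\quad(\theta<j\le N).
\end{equation}

\textbf{Case 1: $T_\theta<\Phi_n(\theta)$.} For every $x$,
\begin{equation}\label{eq:up}
\Phi_x(j)>T_j\quad\Longrightarrow\quad\Phi_x(j+1)>T_{j+1}.
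\end{equation}
Indeed, $T_j\ge\Phi_{\bm s}(j)$, so Lemma~\ref{lem:cross}(a) gives $\Phi_x(j+1)-\Phi_x(j)\ge s'_j\ge T_{j+1}-T_j$.

Let $x$ be the largest integer with $\Phi_x(\theta)\le T_\theta$. Then $x<n$. By \eqref{eq:up}, $\Phi_x(j)\le T_j$ for $j\le\theta$, and $\Phi_{x+1}(j)>T_j$ for $j\ge\theta$. The unit-step property turns the latter into $\Phi_x(j)\ge T_j$. At $j=N$ this says $x\ge k$. Hence $P^x=\Phi_x$, and \eqref{eq:goal} holds.

\textbf{Case 2: $T_\theta>\Phi_n(\theta)$.} Put $R^x_j=\Phi_n(j)+E_x(j)$. For every $x$,
\begin{equation}\label{eq:down}
R^x_{j+1}<T_{j+1}\quad\Longrightarrow\quad R^x_j<T_j .
\end{equation}
Indeed, since $\Phi_{\bm s}\le\Phi_n$, the hypothesis gives $E_x(j+1)<E_{\bm a}(j+1)$. By Lemma~\ref{lem:cross}(b), column $j$ of $\bm h^x$ has height at most $a'_j$. Therefore $R^x_{j+1}-R^x_j\ge s'_j-a'_j=T_{j+1}-T_j$.

Let $x$ be the smallest integer with $R^x_\theta\ge T_\theta$. It exists because $R^n_\theta=n$, and $x\ge1$. By \eqref{eq:down}, $R^x_j\ge T_j$ for $j\ge\theta$, and $R^{x-1}_j<T_j$ for $j\le\theta$. The unit-step property turns the latter into $R^x_j\le T_j$. At $j=0$ this says $x\le t<k$. Hence $P^x=R^x$, and \eqref{eq:goal} holds.

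\textbf{Case 3: $T_\theta=\Phi_n(\theta)$.} Since $T_{j+1}-T_j\le\Phi_n(j+1)-\Phi_n(j)$ for all $j$, the choice $x=n$ satisfies \eqref{eq:goal}.

This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:reverse}}\label{app:reverse}

\noindent\textit{Part I. The listed profiles are admissible.}

For $Q^z$, take $\bm a=\bm h^z$. It avoids the last row, because $z\le d_c\le n-n_L$. Form $\bm s$ by adding the whole last row and the first $d_c-z$ remaining nodes of the other rows, in column order. Then $|\bm s|=d_c+n_L\ge k$, and the profile is
\[
z+\min\{j,n_L\}+\min\{\Phi_n(j)-\min\{j,n_L\}-\Phi_z(j),\ d_c-z\}=Q^z_j .
\]

For $Q^{z,x,y}$, note that $\bm h^y$ avoids the last row, because $y\le k'\le n-n_I$. Let $\bm a$ consist of the first $z$ nodes of $\bm h^x$ in column order. Form $\bm s$ from $\bm h^y$ by adding the whole last row and the first $k'-y$ remaining nodes of the other rows, in column order. Then $\bm a\le\bm h^x\le\bm h^y\le\bm s$ and $|\bm s|=k$. Moreover,
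\[
E_{\bm a}(j)=(z-\Phi_x(j))^+,\qquad
\Phi_{\bm s}(j)=j+\min\{(L-1)j,\ k'-E_y(j)\},
\]
so the profile is $Q^{z,x,y}$.

\medskip
\noindent\textit{Part II. One listed profile attains $\C$.}

Let $(\bm a,\bm s)$ be tight, with profile $T$ and $t=|\bm a|$. By Lemma~\ref{lem:cross}(c) and \eqref{eq:profile},
\begin{equation}\label{eq:env}
\Phi_k(j)\le T_j\le\Phi_n(j)+E_t(j).
\end{equation}
By Lemma~\ref{lem:columns}(b), $w_j(p)\le w_j(T_j)$ whenever $p$ lies between $T_j$ and $d_c+j$. Here and below, ``between'' includes the endpoints. In each case we find a listed profile to which \eqref{eq:compare} applies.

\medskip
\noindent\textit{Part II-1. The case $k\le d_c+n_L$.}

The point $d_c+\min\{j,n_L\}$ minimizes $w_j$. This is clear for $j\le n_L$. For $j>n_L$, it holds because both this point and $d_c+j$ are at least $k$.

Take $z=\min\{t,d_c\}$, so that $Q^z_0=z\le t$. If $z=d_c$, then $Q^z_j=d_c+\min\{j,n_L\}$ for all $j$, since $\bm h^z$ avoids the last row. If $z=t$, then either $Q^z_j$ is this same minimizer, or \eqref{eq:env} gives
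\[
T_j\le\Phi_n(j)+E_t(j)=Q^z_j\le d_c+j .
\]
In all cases $w_j(Q^z_j)\le w_j(T_j)$, which proves (a).

\medskip
\noindent\textit{Part II-2. Equal sizes, $k'>d_c$ and $t\ge d_c$.}

Take $z=d_c$ and $x=y=k'$. Since $\Phi_k(j)=j+\Phi_{k'}(j)$, we have
\[
Q^{z,x,y}_j=\max\{\Phi_k(j),\ d_c+j\}.
\]
By \eqref{eq:env}, this lies between $T_j$ and $d_c+j$. Also $Q^{z,x,y}_0=d_c\le t$, so \eqref{eq:compare} applies.

\medskip
\noindent\textit{Part II-3. Equal sizes and $t<d_c<k'$.}

Put $U_j=T_j-j$, so that $U_0=t<d_c<k'=U_N$. Among the tight pairs with $|\bm a|=t$, choose one that minimizes $\sum_j|U_j-d_c|$. Any two nonincreasing integer sequences with $0\le a'_j\le s'_j\le L$ are the column heights of shapes $\bm a\le\bm s$, so we may modify the heights directly.

\textbf{Step 1. Every column contains a node of $\bm s\setminus\bm a$.}
Let $b_j=s'_j-a'_j$. Then $U_{j+1}-U_j=b_j-1$. Since the heights are nonincreasing,
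\begin{equation}\label{eq:slack}
a'_j-a'_{j+1}\ge b_{j+1}-b_j,\qquad s'_j-s'_{j+1}\ge b_j-b_{j+1}.
\end{equation}
Suppose $b_g=0$. Then $U_{g+1}=U_g-1$, so $U_{g+1}<d_c$ or $U_g>d_c$.

Assume first that $U_{g+1}<d_c$. Since $U_N>d_c$, there is a smallest $p>g$ with $b_p\ge2$, and $U_j<d_c$ for $g<j\le p$. Replace $g$ by the last index before $p$ at which $b$ vanishes. Now $b_j=1$ for $g<j<p$. By \eqref{eq:slack}, $a'_g>a'_{g+1}$ and $a'_{p-1}>a'_p$, and the difference is at least two if $p=g+1$. Lowering $a'_g$ by one and raising $a'_p$ by one therefore gives a nested pair with the same sizes. This raises $U_j$ by one for $g<j\le p$ and changes no other $U_j$.

Assume instead that $U_g>d_c$. Since $U_0<d_c$, there is a largest $p<g$ with $b_p\ge2$, and $U_j>d_c$ for $p<j\le g$. Replace $g$ by the first index after $p$ at which $b$ vanishes. By \eqref{eq:slack}, $s'_p>s'_{p+1}$ and $s'_{g-1}>s'_g$, and the difference is at least two if $g=p+1$. Lowering $s'_p$ by one and raising $s'_g$ by one gives a nested pair with the same sizes. This lowers $U_j$ by one for $p<j\le g$ and changes no other $U_j$.

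In either case each changed $U_j$ moves toward $d_c$. The new pair is tight by \eqref{eq:compare}, and it has a smaller $\sum_j|U_j-d_c|$. This contradiction shows that all $b_j\ge1$.

Consequently $U$ is nondecreasing. The heights $s'_j-1$ define a shape $\hat{\bm s}$ of size $k'$. After sorting rows, $\bm a\le\hat{\bm s}$, and both shapes lie in the first $L-1$ rows. We have
\begin{equation}\label{eq:U}
U_j=\Phi_{\hat{\bm s}}(j)+E_{\bm a}(j)=k'+t-E_{\hat{\bm s}}(j)-\Phi_{\bm a}(j).
\end{equation}
Fix $0\le\theta<N$ with $U_\theta\le d_c\le U_{\theta+1}$.

\textbf{Step 2. Thresholds for the two shapes.}
For $0\le j\le N$, define
\[
x_j=\max\{x\le n-n_I:\Phi_x(j)\le\Phi_{\bm a}(j)\},\qquad
y_j=\min\{y\ge0:E_y(j)\ge E_{\hat{\bm s}}(j)\}.
\]
By Lemma~\ref{lem:cross}(c), these exist and satisfy $x_j\ge t$ and $y_j\le k'$. By Lemma~\ref{lem:cross}(a) and (b), both sequences are nonincreasing in $j$. The unit-step property, together with $\Phi_{n-n_I}(j)=(L-1)j\ge\Phi_{\bm a}(j)$ and $E_0(j)=0$, gives
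\begin{equation}\label{eq:thresholds}
\Phi_{x_j}(j)=\Phi_{\bm a}(j),\qquad E_{y_j}(j)=E_{\hat{\bm s}}(j).
\end{equation}
Put
\[
M_j(x,y)=k'+t-E_y(j)-\Phi_x(j).
\]
It follows from \eqref{eq:U} and \eqref{eq:thresholds} that, on the rectangle $x_{\theta+1}\le x\le x_\theta$, $y_{\theta+1}\le y\le y_\theta$,
\begin{equation}\label{eq:M}
M_j\ge U_j\quad(j\le\theta),\qquad M_j\le U_j\quad(j>\theta).
\end{equation}

\textbf{Step 3. Choice of $x$ and $y$.}
We claim that there are $x,y$ with
\begin{equation}\label{eq:good}
t\le x\le y\le k',\qquad x\le x_\theta,\qquad y\ge y_{\theta+1},
\end{equation}
such that $M_j(x,y)$ lies between $U_j$ and $d_c$ for every $j$.

Walk through the rectangle from $(x_\theta,y_\theta)$ to $(x_{\theta+1},y_{\theta+1})$, lowering one coordinate by one at each step. Each step raises each $M_j$ by $0$ or $1$. At the start, $M_\theta=U_\theta\le d_c$. At the end, $M_{\theta+1}=U_{\theta+1}\ge d_c$. Stop at the first point $(x,y)$ where $\max\{M_\theta,M_{\theta+1}\}\ge d_c$. At this point $d_c$ lies between $M_\theta$ and $M_{\theta+1}$.

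Suppose $x\le y$. Then \eqref{eq:good} holds, and $M_j=k'+t-y+\Phi_y(j)-\Phi_x(j)$ is nondecreasing in $j$. Thus $M_j\le d_c$ for $j\le\theta$ and $M_j\ge d_c$ for $j>\theta$. Together with \eqref{eq:M}, this proves the claim.

Suppose $x>y$. Then $0\le\Phi_x(j)-\Phi_y(j)\le x-y$, so $k'+t-x\le M_j\le k'+t-y$ for all $j$. The same bounds hold for $d_c$. Hence $x^*=k'+t-d_c$ satisfies $y\le x^*\le x$, and also $t<x^*<k'$. The point $(x^*,x^*)$ satisfies \eqref{eq:good}, and $M_j(x^*,x^*)=d_c$ for all $j$. This proves the claim.

\textbf{Step 4. Comparison.}
Take $x,y$ from Step 3, and let $Q=Q^{t,x,y}$.

If $j\le\theta$, then $x\le x_j$, so $t-\Phi_x(j)\ge E_{\bm a}(j)\ge0$. Therefore
\[
Q_j-j=\min\{(L-1)j+t-\Phi_x(j),\ M_j\}.
\]
The first entry is at least $\Phi_{\hat{\bm s}}(j)+E_{\bm a}(j)=U_j$, and $U_j\le M_j\le d_c$. Hence $U_j\le Q_j-j\le d_c$.

If $j>\theta$, then $y\ge y_j$, so $k'-E_y(j)\le\Phi_{\hat{\bm s}}(j)\le(L-1)j$. Therefore
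\[
Q_j-j=\max\{k'-E_y(j),\ M_j\}.
\]
The first entry is at most $\Phi_{\hat{\bm s}}(j)\le U_j$, and $d_c\le M_j\le U_j$. Hence $d_c\le Q_j-j\le U_j$.

Thus every $Q_j$ lies between $T_j$ and $d_c+j$, and $Q_0=t$. By \eqref{eq:compare}, $\V(Q)=\C$. This completes the proof of (b).

\section{Proof of Theorem~\ref{thm:sizes}}\label{app:sizes}

If $v_i$ lies in cluster $l$, let $\rho_i=n_l-1-e_i$ be the number of other nodes of that cluster which do not precede it. Substituting $d_I=n_l-1$ and $d_c=d-n_l+1$ in \eqref{eq:omega} gives
\begin{equation}\label{eq:rho}
\omega_i=\rho_i\beta_I+(d+1-i-\rho_i)^+\beta_c .
\end{equation}
Fail the nodes outside $\bm h^{n-k}$ by decreasing column. This order has $\rho_i=r_i$, so $\C$ is at most the right side of \eqref{eq:sizes}.

For the reverse inequality, note that the argument for \eqref{eq:front} does not require common helper numbers. Take an order and a value $t$ satisfying \eqref{eq:front}. Let $\mu_l$ be the number of nodes of cluster $l$ that do not occur in the order, so that $|\bm\mu|=n-k$. Within cluster $l$, the $\rho_i$ are the integers $\mu_l,\dots,n_l-1$. By Lemma~\ref{lem:cross}(c),
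\[
|\{i:\rho_i<j\}|=\Phi_n(j)-\Phi_{\bm\mu}(j)\le\Phi_n(j)-\Phi_{n-k}(j)=|\{i:r_i<j\}| .
\]
Sort $\rho_{t+1},\dots,\rho_k$ as $\bar\rho_{t+1}\ge\dots\ge\bar\rho_k$. Then $\bar\rho_i\ge r_i$. Otherwise at least $k-i+1$ of the $\rho$'s would be less than $r_i$, while at most $k-i$ of the $r$'s are.

By the rearrangement fact with $u_i=-\rho_i$, this sorting does not increase the sum of \eqref{eq:rho} over $i>t$. Since $\beta_I\ge\beta_c$, the expression \eqref{eq:rho} is nondecreasing in $\rho_i$. Hence
\[
\C\ge t\alpha+\sum_{i=t+1}^k\bigl(r_i\beta_I+(d+1-i-r_i)^+\beta_c\bigr),
\]
which is at least the right side of \eqref{eq:sizes}.

\section{Proofs of Corollaries}\label{app:cor}

\subsection{Proof of Corollary~\ref{cor:region}}

The left side of \eqref{eq:region} is $J_t(P)$, which is at least $\C$ by \eqref{eq:upper}. Starting from a tight pair with $|\bm a|=t$, Appendices~\ref{app:main} and~\ref{app:reverse} produce $P\in\mathcal P$ with $P_0\le t$ and $J_t(P)=\C$. So $\C$ is the smallest of these left sides. If $\alpha\ge\gamma$, Lemma~\ref{lem:tight} allows $t=0$.

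\subsection{Proof of Corollary~\ref{cor:msr}}

A node in an order of length $k$ has at most $k-1$ predecessors, so its weight is at least $\sigma$. Conversely, fix a node and a helper set. Let its $k-1$ predecessors include the $\min\{k-1,d\}$ helpers that send the most. Its weight is then at most $\sigma$. The result follows from \eqref{eq:min}.

\section{Proof of Proposition~\ref{prop:op}}\label{app:prop}

Let $\C_0$ be the right side of \eqref{eq:min}. Write $\beta_{uv}$ for the number of symbols that a helper $u$ sends to $v$. The argument uses only the helper numbers of the node being repaired, so these may depend on the cluster.

\medskip
\noindent\textit{Part I. Converse.}

Fail $v_1,\dots,v_k$ in turn. When repairing $v_i$, include as many of its predecessors among the helpers as the repair rule permits. Let $Y_i$ be its new content. Given $Y_1,\dots,Y_{i-1}$, the messages from the predecessors are known, and the other messages contain $\omega_i$ symbols in total. The final contents $Y_1,\dots,Y_k$ determine the file. With entropy $\mathsf H$ measured in symbols,
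\[
\M\le\sum_{i=1}^k\mathsf H(Y_i\mid Y_1,\dots,Y_{i-1})\le\sum_{i=1}^k\min\{\alpha,\omega_i\}.
\]
Hence $\M\le\C_0$.

\medskip
\noindent\textit{Part II. Achievability.}

Let $\M=\C_0\ge1$ and $q>2^n\M$. We use two standard facts. First, a nonzero polynomial over $\mathbb F_q$ of total degree less than $q$ takes a nonzero value. Second, we use Rado's theorem in its deficiency form \cite{rado,perfect}: for subspaces $X_1,\dots,X_m$ of a finite-dimensional vector space, the largest dimension spanned by vectors $\xi_1\in X_1,\dots,\xi_m\in X_m$ is
\[
\min_{I\subseteq[m]}\Bigl(\dim\sum_{i\in I}X_i+m-|I|\Bigr).
\]

For a set $S$ of nodes, let $F(S)$ be the smaller of $\M$ and the least value of a failure order, of any length, that contains $S$. Then $F(S)\le\min\{\M,|S|\alpha\}$. If $|S|\ge k$, then $F(S)=\M$, since the first $k$ terms of such an order already have value at least $\M$.

For a node $v$, a permitted helper set $H$ of $v$, and any $R\subseteq H$, we have
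\begin{equation}\label{eq:F}
F(S\cup\{v\})\le F(S)+\alpha,\qquad
F(S\cup\{v\})\le F(S\cup R)+\sum_{u\in H\setminus R}\beta_{uv}.
\end{equation}
Each inequality is immediate if the value of $F$ on its right side is $\M$. Otherwise, take an order attaining that value, and append $v$ if it is absent. This adds at most $\alpha$. If the order contains $R$, it also adds at most $\sum_{u\in H\setminus R}\beta_{uv}$.

Each node stores $\alpha$ linear forms in the file. Let $W_S$ be the span of the forms stored on $S$. We maintain
\begin{equation}\label{eq:invariant}
\dim W_S\ge F(S)\qquad\text{for every set }S\text{ of nodes}.
\end{equation}
This guarantees recovery from any $k$ nodes.

Initially, treat the coefficients of all stored forms as variables. For each $S$, some minor of order $F(S)$ of the forms on $S$ is a nonzero polynomial. The product of these minors has degree at most $2^n\M<q$, so \eqref{eq:invariant} can be satisfied.

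Suppose \eqref{eq:invariant} holds and $v$ is repaired from $H$. Only the sets containing $v$ are affected. Fix $S\not\ni v$. Apply Rado's theorem modulo $W_S$, with $\beta_{uv}$ copies of $W_{\{u\}}$ for each $u\in H$. It shows that the helpers can send forms which, together with $W_S$, span a space of dimension
\[
D=\min_{R\subseteq H}\Bigl(\dim W_{S\cup R}+\sum_{u\in H\setminus R}\beta_{uv}\Bigr).
\]
By storing $\alpha$ suitable combinations of these forms, the newcomer can make
\[
\dim W_{S\cup\{v\}}=\min\{D,\ \dim W_S+\alpha\}\ge F(S\cup\{v\}),
\]
where the inequality follows from \eqref{eq:F} and \eqref{eq:invariant}.

Thus, for each $S\not\ni v$, some minor of order $F(S\cup\{v\})$ is a nonzero polynomial in the coding coefficients of the helpers and the newcomer. Its degree is at most $2\M$. The product over the $2^{n-1}$ sets $S$ has degree at most $2^n\M<q$, so one choice of coefficients restores \eqref{eq:invariant} for all sets. By induction, the file is stored reliably.

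Finally, the repairs in Part I give an information flow graph with a cut of value $\val(\bm v)$. The cut-set bound, applied to the code in Part II, shows that no information flow graph has a cut of value less than $\C_0$. So $\C_0$ is also the smallest min-cut.

\end{document}
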